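# Cumulants of order at most four identify reflexive discrete Lyapunov models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a stable VAR(1) process with independent non-Gaussian innovations, observed only through its stationary distribution. Suppose its graph has a loop at every vertex and no isolated vertex. Directed cycles are allowed. We prove that, for generic parameters, the cumulants of orders two, three and four determine the transition matrix among all stable matrices, without knowledge of the graph. The order four cannot be lowered for this class. Uniqueness for reflexive graphs was previously known only in the acyclic case, where identification of a general graph used cumulants of all orders.

## 1. Introduction

Let $X_t=AX_{t-1}+\varepsilon_t$, where $A\in\mathbb R^{p\times p}$ is stable (has spectral radius less than one). The $\varepsilon_t$ are i.i.d., with independent coordinates and finite fourth moments. Let $X$ have the stationary law. For a row vector $x$, let $f_n(x)$ be the $n$th cumulant of $xX$. The form $f_n$ satisfies the discrete Lyapunov equation
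$$f_n(x)-f_n(xA)=\sum_i w_{ni}x_i^n, \tag{1}$$
where $w_{ni}$ is the $n$th cumulant of the $i$th innovation.

A directed graph $G$ on $V=\{1,\dots,p\}$ is *reflexive* if it has a loop at every vertex. Its model consists of the parameters $(A,w)$ with $A_{kj}=0$ unless $j=k$ or $j\to k$. The words edge, parent, child, sink and isolated will always ignore loops. Connectedness and components refer to the underlying undirected graph.

### Previous results

Recke, Lumpp, Kushnerchuk, Oldekop, Li, Coons and Robeva [1] studied a **known** reflexive graph without isolated vertices. They proved two main results.

- If the graph is **acyclic**, the parameters are generically rational functions of $f_2,f_3,f_4$.
- For an arbitrary such graph, $f_2,f_3,f_4$ generically determine the parameters up to **finitely many** possibilities. For this, $f_2,f_3$ suffice unless some component is a two-cycle.

Luo and Robeva [2] studied an unknown graph. They proved structural identifiability for reflexive **acyclic** graphs using cumulants of **all orders**. They also gave an algorithm that learns reflexive directed trees from cumulants of order at most five.

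In continuous time, Recke and Hansen [3] proved generic identifiability up to scale for connected reflexive graphs. Their equations are linear in the unknown matrix, whereas (1) has degree $n$ in $A$.

### New results

Call a form *diagonal* if it is a linear combination of the powers $x_i^n$. Say that a matrix $B$ *fits* a form $f$ if $f(x)-f(xB)$ is diagonal. The transition matrix of any competing model with the same cumulants fits $f_2,f_3,f_4$. We determine all fitting matrices.

**Theorem 1.** *Let $G$ be any reflexive directed graph without isolated vertices. For $(A,w)$ outside a proper algebraic subset of its parameter space, the complex $p\times p$ matrices that fit $f_2,f_3,f_4$ are exactly the block diagonal matrices whose block on each component $C$ is either $A_{CC}$ or the identity.*

**Corollary 2.** *Let $G$ be reflexive. The following hold for stable $A$ and $w_{2i}>0$, outside a proper algebraic subset of the parameter space.*

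*(a) If $G$ has no isolated vertex, then $(A,w)$ is the only stable parameter, on any directed graph, with cumulants $f_2,f_3,f_4$. It is a rational function of these cumulants.*

*(b) If isolated vertices are allowed, every real matrix with nonzero diagonal entries that fits $f_2,f_3,f_4$ agrees with $A$, except possibly in the loop weights of isolated vertices. In particular, its graph is $G$.*

Part (a) replaces the finite ambiguity in [1] by uniqueness, and removes the assumption that the graph is known. Part (b) extends the structural identifiability of [2] from acyclic graphs to all reflexive graphs, and from all orders to orders at most four. The competing parameter need not be generic.

Two obstructions noted in [1] show that the statements are sharp. The two-cycle has eight parameters but only seven cumulants of orders two and three, so order four is needed. The loop weight of an isolated vertex is not identifiable from any number of cumulants. We do not decide whether order four can be dropped when every component has at least three vertices.

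### Method

Sections 3 and 4 show that only finitely many matrices fit $f_3$ and $f_4$. This requires controlling every solution, so a Jacobian computation at $A$ is not enough. These finitely many matrices do not depend on the innovation variances. A matrix that also fits $f_2$ must therefore fit the contribution of each innovation to $f_2$ separately. Section 5 solves this stronger system over a field of Puiseux series.

Specialization to spanning subgraphs is also used in [1, 3]. The principle that finiteness plus additional data gives uniqueness is familiar from secant varieties [4], although we use no result of that theory.

## 2. Conventions

All graphs from now on are reflexive. We identify a column vector $z$ with the linear form $xz$. We identify a form with its symmetric multilinear form, and write $f(u^r,u'^s)$ for repeated arguments. Standard row and column vectors are both written $e_i$. Then
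$$f_n=\sum_i w_{ni}P_{ni},\qquad P_{ni}=\sum_{m\ge0}(A^me_i)^n. \tag{2}$$
The forms $P_{ni}$ are rational in $A$, and we use them whenever (1) has a unique solution, including for unstable or complex $A$. A matrix with rows $b_j$ fits $f$ exactly when
$$f(b_{j_1},\dots,b_{j_n})=f(e_{j_1},\dots,e_{j_n})\quad\text{whenever the indices are not all equal.}$$

A parameter over an algebraically closed field of characteristic zero is *generic* if its free coordinates are algebraically independent over $\mathbb Q$. The properties we consider are constructible over $\mathbb Q$, by Chevalley's theorem. Hence a property that holds at one generic parameter holds at all of them, and on a nonempty Zariski open set.

Let $K$ be the algebraically closed field of complex Puiseux series in $\epsilon$. Give it the non-archimedean absolute value that is trivial on $\mathbb C$ and has $|\epsilon|<1$. Vectors and forms over $K$ carry the maximum norm. A bar denotes the reduction (constant term) of an object of norm at most one.

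A bounded affine variety over $\mathbb C$ (with its usual absolute value) or over $K$ is finite. Indeed, on an infinite variety some coordinate takes all but finitely many values.

Let $\mathcal M(G)$ be the Zariski closure of the set of pairs $(f_3,f_4)$ arising from $G$. It is irreducible, and it contains $\mathcal M(G')$ for every spanning subgraph $G'$. To prove a Zariski open property of the generic pair, it suffices to find one point of $\mathcal M(G)$, over $\mathbb C$ or $K$, with that property.

## 3. Adding a vertex

**Lemma 3.** *Let $G$ have vertex set $U\sqcup\{v\}$. Let $(A',w')$ be a generic complex parameter for $G[U]$, with forms $f_3',f_4'$. Let $z\in\mathbb C^U$ be either*

*(i) a vector supported on the children of $v$, or*

*(ii) the vector $e_i$ for an ancestor $i\in U$ of $v$.*

*Fix $n\in\{3,4\}$. Let $q$ be a product of $n-2$ eigenvectors of $A'$, not necessarily distinct, that occur in the eigenvector expansion of $z$. For any $d_3,d_4\in\mathbb C$, take the pair $(f_3'+d_3x_v^3,\ f_4'+d_4x_v^4)$ and add $x_v^2q$ to its member of degree $n$. The resulting pair lies in $\mathcal M(G)$.*

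*Proof.* The model contains all diagonal matrices, so the eigenvalues $\theta_l$ of $A'$ are algebraically independent. Let $y_l$ be the eigenvectors, write $q=y^\alpha$, and choose $c_0$ with $c_0^2\theta^\alpha=1$. Then $c_0$ is not an eigenvalue of $A'$. Moreover, $c_0^r\theta^\gamma=1$ forces $2\gamma=r\alpha$. In total degrees three and four, the only such relation is $(r,\gamma)=(2,\alpha)$.

Extend $A'$ by a loop weight $c$ near $c_0$ at $v$, and by small edges as follows.

In case (i), set $Ae_v=ce_v+\delta z$. The eigenvectors of $A$ are $\tilde y_l=y_l$ and $\tilde y_v=e_v+\delta(c-A')^{-1}z$. The coefficient of $\tilde y_v^2\tilde y^\alpha$ in $\sum_jw_{nj}x_j^n$ is $\delta^{n-2}\kappa(c)$, where $\kappa(c_0)\ne0$ if $w_{nv}\neq0$.

In case (ii), choose a parent $k$ of $v$ reachable from $i$ in $G[U]$, and set $A_{vk}=\delta$. Now
$$\tilde y_v=e_v,\qquad \tilde y_l=y_l+\delta\frac{(y_l)_k}{\theta_l-c}e_v .$$
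If $e_j=\sum_l\zeta_{jl}y_l$, then $e_j=\sum_l\zeta_{jl}\tilde y_l+\delta R_j(c)e_v$, where $R_j(c)=((c-A')^{-1})_{kj}$. The same coefficient is therefore $\delta^2\kappa(c)$, with $\kappa$ a nonzero constant times
$$\sum_{j\in U}w_{nj}R_j(c)^2\prod_l\zeta_{jl}^{\alpha_l}.$$
The rational function $R_i$ is nonzero. Scaling $A'$ by $t$ multiplies its zeros by $t$, and multiplies $c_0$ by $t^{-(n-2)/2}$. So $R_i(c_0)\ne0$ for generic $A'$. Since $w'$ is generic, $\kappa(c_0)\ne0$.

In both cases, (1) is solved by dividing the coefficient of each $\tilde y_v^r\tilde y^\gamma$ by $1-c^r\theta^\gamma$. Let $c\to c_0$, and let $\delta\to0$ so that the resulting coefficient of $\tilde y_v^2\tilde y^\alpha$ stays equal to one. All other denominators have nonzero limits. The limit is the stated pair, with $d_m=w_{mv}/(1-c_0^m)$. Zero values of $d_m$ follow by closure. ∎

## 4. Finitely many matrices fit $f_3$ and $f_4$

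We use three open conditions.

**Strong conciseness.** Write $\partial_u=\sum u_i\partial_i$. A form $f$ is *strongly concise* if $\partial_uf$ is diagonal only for $u=0$.

**Scalar centroid.** The *centroid* $Z(f)$, introduced by Harrison [5] as the center, consists of the matrices $M$ with $f(uM,u',\dots)=f(u,u'M,\dots)$ identically. Equivalently, $M\operatorname{Hess}f$ is symmetric. It is *scalar* if it contains only multiples of the identity.

**Rigidity.** A form $g$ of degree $n\geq3$ is *compatible* with linear forms $\ell_1,\dots,\ell_p$ if there are linear forms $r_i$ with
$$g=\sum_i x_i^{n-1}r_i,\qquad x_i\wedge\ell_i\wedge r_i=0\quad\text{for all }i .$$
The $r_i$ are determined by $g$, so compatibility is a closed condition. It is preserved by rescaling $g$ or any individual $\ell_i$, by reduction, by setting variables to zero, and by adding $x_i^{n-1}(c\ell_i+c'x_i)$ to $g$.

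A linear vector field $\xi=\sum_i\ell_i\partial_i$ is a *flex* of $(f_3,f_4)$ if both $\xi f_3$ and $\xi f_4$ are compatible with $(\ell_i)$. In particular, $\xi$ is a flex if both $\xi(f_n+\Delta_n)$ are diagonal for some diagonal forms $\Delta_n$. A pair is *rigid* if its only flex is zero. Flexes are defined by homogeneous equations, so rigidity is Zariski open. A graph is rigid if its generic pair is rigid.

Adding diagonal forms affects neither rigidity nor strong conciseness.

A *rooted triple* is either of the graphs $1\to2\to3$ and $2\leftarrow1\to3$.

**Lemma 4.** *A rooted triple is rigid, and its generic $f_3$ is strongly concise.*

*Proof.* For the two graphs take, respectively,
$$M=\begin{pmatrix}1&0&0\\1&1&0\\1&1&1\end{pmatrix},\qquad M=\begin{pmatrix}1&0&0\\1&1&0\\1&0&2\end{pmatrix}.$$
Put $A=(\epsilon M)^{-1}$ and $w_n=(-1,0,0)$. Then $f_n=\sum_{k\ge1}\epsilon^{nk}L_k^n$, where $L_k=M^ke_1$. The forms
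$$L_1=x_1+x_2+x_3,\quad L_2=x_1+2x_2+3x_3,\quad L_3=x_1+3x_2+tx_3\qquad(t=6\text{ or }7)$$
are a basis. Their squares are independent modulo diagonal forms, since the relevant determinant is a nonzero multiple of $9-t$. For $u\ne0$, a rescaling of $\partial_uf_3$ reduces to a nontrivial combination of these squares. Hence $f_3$ is strongly concise.

Suppose $\xi\neq0$ is a flex over $K$. For $n=0,3,4$, let $J_n$ be the set of $k\in\{1,2,3\}$ that maximize $|\epsilon|^{nk}\|\xi L_k\|$. Then
$$\max J_4\le\min J_3,\qquad \max J_3\le\min J_0 .$$
Let $m_k$ be the leading coefficient of $\xi L_k$, a complex linear form. Each $L_k$ with $k\geq4$ is a complex combination of $L_1,L_2,L_3$, so it contributes strictly smaller terms to $\xi f_n$. After normalizing $\xi$ and reducing, we find that
$$g_n=\sum_{k\in J_n}L_k^{n-1}m_k\qquad(n=3,4)$$
is compatible with $(\bar\ell_i)$. If $3\in J_3$, then $J_0=\{3\}$. In that case every $\bar\ell_i$ is a nonzero multiple of $m_3$, because no $x_i$ lies in the span of $L_1,L_2$.

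*Case $J_3=\{3\}$.* Rescale the variables so that $L_3=x_1+x_2+x_3$, and write $m_3=\sum\mu_ix_i$. Compatibility of $L_3^2m_3$ gives $\sum\mu_i=0$, and $\mu_i(\mu_j-\mu_k)=0$ for all distinct $i,j,k$. These equations force $m_3=0$, a contradiction.

*All other cases.* Now $J_4\subseteq\{1,2\}$. Write
$$g_4=L_1^3\sum_i\alpha_ix_i+L_2^3\sum_i i\beta_ix_i,\qquad(\alpha,\beta)\ne0 .$$
For distinct $i,j,k$, the coefficients of $x_i^2x_j^2$ and $x_i^2x_jx_k$ vanish:
$$\alpha_i+\alpha_j+i^2j^2(\beta_i+\beta_j)=0,\qquad 2\alpha_i+\alpha_j+\alpha_k+i^2jk(2\beta_i+\beta_j+\beta_k)=0 .$$
Eliminating $\alpha$ shows that $ij(\beta_i+\beta_j)$ is the same for all three pairs. Hence $J_4=\{1,2\}$ and, up to a common scalar,
$$m_1=3x_1-15x_2-21x_3,\qquad m_2=2x_1+2x_2 .$$
Modulo diagonal forms,
$$g_4\equiv x_1^3(8x_2+6x_3)+x_2^3(-2x_1+6x_3)+x_3^3(-6x_1-24x_2).$$
We cannot have $J_3=\{2\}$, since $L_2^2m_2$ contains $36x_1x_2x_3$. So $J_3=\{2,3\}$. Writing $m_3=\sum\mu_ix_i$, compatibility of $g_4$ gives $3\mu_2=4\mu_3$, $\mu_3=-3\mu_1$ and $\mu_2=4\mu_1$. Again $m_3=0$, a contradiction. ∎

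**Lemma 5.** *Let $G$ be connected, with generic parameters.*

*(a) If $p\ge2$, then $f_4$ is strongly concise.*

*(b) If $G$ contains a rooted triple, then $f_3$ is strongly concise.*

*(c) The centroid of $f_4$ is scalar.*

*Proof.* Add vertices one at a time, keeping the graph connected. By Lemma 3, it suffices to pass from $f'$ to $f=f'+x_v^2y^{n-2}$, where $y$ is a nonzero linear form in the old variables $x_U$.

If $\partial_uf$ is diagonal, its terms linear in $x_v$ give $u_v=0$, and its terms free of $x_v$ show that $\partial_uf'$ is diagonal. So strong conciseness is inherited. The starting case for (a) is $dx_1^4+x_1^2x_2^2$, and for (b) it is Lemma 4.

For (c), start with one vertex. Let $M\in Z(f)$ and $H'=\operatorname{Hess}f'$. The coefficients of $x_v^2$, $x_v$ and $1$ in $\operatorname{Hess}f$ show that
$$Myy^T,\qquad M(ye_v^T+e_vy^T),\qquad M\big(H'+2(xy)^2e_ve_v^T\big)$$
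are symmetric. By the third condition, $M_{UU}\in Z(f')$. Subtracting a scalar, we may assume $M_{UU}=0$. The first two conditions then give $My=0$ and $Me_v=\gamma y$ for some $\gamma$.

The row $u=M_{vU}$ thus satisfies $uy=0$ and, by the third condition, $uH'=2\gamma(xy)^2y^T$. So the nilpotent matrix $yu$ lies in $Z(f')$. Hence $u=0$, $\gamma=0$ and $M=0$. ∎

Call a vertex $s$ *pendant* if its only edge is $s\to k$ with $k$ a sink.

**Lemma 6.** *A connected graph with at least three vertices and no pendant vertex is rigid.*

*Proof.* A connected graph on at least three vertices with no rooted triple is a star directed towards its center, and so has pendant vertices. Hence $G$ contains a rooted triple. By Lemma 4, there is a maximal set $U$ such that $G[U]$ is connected, is rigid, and contains a rooted triple. Let $(f_3',f_4')$ be its generic pair, with matrix $A'$. Suppose $U\ne V$.

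*Case 1: some $v\notin U$ has a parent in $U$, a child in $U$ that is not a sink of $G[U]$, or two children in $U$.*

We can apply Lemma 3 to $G[U\cup\{v\}]$ with a vector $z$ that is not an eigenvector of $A'$. In the first situation, take $z=e_i$, where $i$ is the parent if it is not a sink of $G[U]$, and otherwise a parent of that parent in $U$. In the second, take $z=e_k$ for the child $k$. Otherwise take $z=e_k+e_{k'}$ for two sink children.

Two distinct eigenvectors $y,y'$ occur in $z$. If one of them, say $y$, is not a multiple of a variable, put $q=y^2$. Otherwise put $q=yy'$. In either case $q$ divides no nonzero diagonal cubic. For $q=y^2$, this is because $y$ would divide all partial derivatives of that cubic.

Consider a flex of $(f_3',\,f_4'+x_v^2q)$. Write it as
$$\xi=\xi'+x_v\partial_u+(m+hx_v)\partial_v,$$
where $\xi'$, $u$ and $m$ involve only $U$. Setting $x_v=0$ shows that $\xi'$ is a flex of $(f_3',f_4')$, so $\xi'=0$. In degree three, compatibility of $x_v\partial_uf_3'$ makes $\partial_uf_3'$ diagonal, so $u=0$ by Lemma 5(b). In degree four, compatibility of $2x_vq(m+hx_v)$ gives $h=0$ and makes $qm$ diagonal, so $m=0$. Thus $G[U\cup\{v\}]$ is rigid, a contradiction.

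*Case 2: there is no such vertex.*

Then no edge leaves $U$, and some $v\notin U$ has exactly one edge $v\to k$ into $U$, where $k$ is a sink of $G$. Since $v$ is not pendant, it has a neighbor $v'\notin U$. Put $W=\{v,v'\}$. Keep $G[U]$, the edge $v\to k$, and one edge inside $W$. The last two edges form a rooted triple with sink $k$.

Take generic parameters on this subgraph and multiply $w_{nv},w_{nv'}$ by $\epsilon$. Then $f_n=f_n'+\epsilon f_n''$, where $(f_3'',f_4'')$ is a generic pair of the triple, up to diagonal forms.

Given a nonzero flex, replace $\ell_j$ by $\epsilon\ell_j$ for $j\in W$, normalize the tuple, and reduce. We obtain a nonzero tuple $(\bar\ell_j)$ compatible with both forms
$$g_n=\sum_{j\in U}\bar\ell_j\partial_jf_n'+\sum_{j\in W}\bar\ell_j\partial_jf_n'' .$$
Set $x_l=0$ for $l\in U\setminus\{k\}$. The first sum becomes divisible by $x_k^{n-1}$. So the restriction of $\sum_{j\in W}\bar\ell_j\partial_j$, whose $\partial_k$-coefficient is zero, is a flex of the triple. By Lemma 4 it vanishes. Therefore
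$$\sum_{j\in W}\bar\ell_j\partial_j=\sum_{l\in U\setminus\{k\}}x_l\partial_{u_l},\qquad u_l\in\mathbb C^W .$$
The terms of $g_4$ of degree three in $x_W$ show that each $\partial_{u_l}(f_4''|_{x_k=0})$ is diagonal. Lemma 5(a) for the edge in $W$ gives $u_l=0$.

Now $g_n=\xi'f_n'+\sum_{j\in W}x_j\partial_{u'_j}f_n'$, with $\xi'$ and $u'_j$ involving only $U$. As in Case 1, $\xi'=0$ and $u'_j=0$. So the whole tuple vanishes, which is impossible. Thus $G[U\cup W]$ is rigid, again contradicting maximality. ∎

**Lemma 7.** *Let $G$ be connected with $p\geq3$ and generic parameters. Let $F_n=f_n+\Delta_n$, for arbitrary diagonal forms $\Delta_n$. If $\xi F_3$ and $\xi F_4$ are diagonal, then $\xi=0$.*

*Proof.* Let $S$ be the set of pendant vertices, and let $U=V\setminus S$. The graph $G[U]$ is connected and has no pendant vertex. If it had two vertices, it would be a two-cycle, forcing $S=\emptyset$ and $p=2$. So either $G[U]$ is rigid by Lemma 6, or $|U|=1$.

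Write $\ell_i=\sum_jh_{ij}x_j$. If $s\in S$ has child $k$, every monomial of $F_n$ containing $x_s$ involves only $x_s$ and $x_k$. Put
$$\tau^s_{nb}=F_n(e_s^{n-b},e_k^b)\quad(1\le b<n),\qquad \rho^s_{nb}=\tau^s_{n,b-1}/\tau^s_{nb}\quad(2\le b<n).$$
At $A_{ss}=A_{kk}=A_{ks}=a$ we have $\tau^s_{nb}=w_{ns}\sum_m m^ba^{nm}$, so $\rho^s_{nb}=1-2^{b-1}a^n+O(a^{2n})$. Hence, generically,
$$\rho^s_{32}\ne\rho^s_{42},\qquad \rho^s_{43}\neq\rho^s_{42},\qquad 4\rho^s_{32}\ne\rho^s_{42}+3\rho^s_{43}. \tag{3}$$
The coefficient of $x_s^2x_kx_j$ in $\xi F_4$ gives
$$h_{sj}=-h_{kj}/\rho^s_{42}\qquad(j\ne s,k). \tag{4}$$

Suppose first that $|U|\geq3$. On setting $x_S=0$, each term $\ell_s\partial_sF_n$ takes the form $x_k^{n-1}(c\ell_k+c'x_k)$, by (4). So the restriction of $\xi$ to $U$ is a flex, and it vanishes. Next set $x_{S\setminus\{s\}}=0$. The coefficient of $x_s$ in $\xi F_4$ is now $\sum_{i\in U}h_{is}\partial_i(F_4|_U)$ plus a diagonal cubic, and it must be diagonal. By Lemma 5(a), $h_{is}=0$ for $i\in U$. Thus $\ell_i=0$ for all $i\in U$.

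Suppose instead that $U=\{k\}$, so $|S|\ge2$. For distinct $s,j\in S$, the coefficient of $x_sx_jx_k^{n-2}$, together with (4), gives
$$\vartheta_n^sh_{kj}+\vartheta_n^jh_{ks}=0,\qquad \vartheta^s_n=\tau^s_{n,n-1}\big(1-\rho^s_{n,n-1}/\rho^s_{42}\big),\qquad n=3,4 .$$
By (3), $\vartheta_n^s$ is $w_{ns}$ times a nonzero function of $A$. The two equations are therefore independent, and $h_{ks}=0$ for all $s\in S$.

In both cases, (4) leaves $\ell_k=h_{kk}x_k$ and $\ell_s=h_{ss}x_s+h_{sk}x_k$ for every pendant edge $s\to k$. The coefficients of $x_s^{n-b}x_k^b$ give
$$\tfrac{n-b}{b}\,h_{ss}+h_{kk}+\rho^s_{nb}h_{sk}=0,\qquad (n,b)=(3,2),(4,2),(4,3).$$
This system is nonsingular by the last inequality in (3). Hence $\xi=0$. ∎

**Lemma 8.** *Let $G$ be any graph, with generic parameters, and let $B$ be an invertible matrix fitting $f_4$. There is a size-preserving permutation $C\mapsto C^*$ of the components such that the rows of $B$ indexed by $C$ are supported on $C^*$.*

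*Proof.* Write $f_n=\sum_Cf_n^C$, and let $M\in Z(f_4)$. If $u$ is supported on $C$ and $u_1,u_2,u_3$ on another component, then
$$f_4(uM,u_1,u_2,u_3)=f_4(u,u_1M,u_2,u_3)=0 .$$
The partial derivatives of each $f_4^C$ are linearly independent, by Lemma 5(a) or directly when $|C|=1$. So $M$ is block diagonal. By Lemma 5(c), $Z(f_4)$ is spanned by the coordinate projections $\Pi_C$.

The form $f_4(xB)$ differs from $f_4$ by a diagonal form, so its centroid also contains every $\Pi_C$. The matrices $B^{-1}\Pi_CB$ are therefore nonzero orthogonal idempotents in $Z(f_4)$, one for each component. They must be a permutation of the $\Pi_C$. ∎

**Proposition 9.** *If $G$ has no isolated vertex and the parameters are generic, only finitely many matrices fit both $f_3$ and $f_4$.*

*Proof.* Work over $\mathbb C$, and let $B$ fit both forms. If $uB=0$, then $\partial_uf_4$ is diagonal, so $u=0$ by Lemma 5(a). Thus Lemma 8 applies. It remains to show, for fixed $C$ and $C^*$, that only finitely many invertible blocks $M$ make $f_n^{C^*}(xM)-f_n^C(x)$ diagonal for $n=3,4$.

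Suppose $|C|\ge3$. An infinite solution set contains a nonconstant analytic curve $M(t)$. Differentiating $f_n^{C^*}(xM(t))=f_n^C(x)+\Delta_n(t)$ gives
$$\xi(f_n^C+\Delta_n)=\dot\Delta_n,\qquad \xi=\sum_i(x\dot MM^{-1})_i\partial_i .$$
Lemma 7 gives $\dot M=0$, a contradiction.

Suppose $|C|=2$, and write $g_n=f_n^{C^*}$. We claim that no nonzero $u,u'$ satisfy
$$g_3(u,u,u')=g_3(u,u',u')=g_4(u,u,u',u')=0. \tag{5}$$
This is an open condition, so by Lemma 3 we may test it at $(x_1^3+x_2^3,\ x_1^2x_2^2)$. There the first two equations force $u,u'$ either to lie on different coordinate axes or to be proportional zeros of the cubic. In both cases the third equation fails. This proves the claim.

Let $u,u'$ be the rows of $M$, with norms $\alpha,\beta$. The mixed coefficients of $f_3^C$ and $f_4^C$ are generically nonzero, as (2) shows for positive parameters. So $\alpha^r\beta^s$ is bounded away from zero whenever $r,s\geq1$ and $r+s\in\{3,4\}$.

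If $\alpha\beta\to\infty$ along a sequence of solutions, then $(\alpha^2\beta)^2=(\alpha\beta)(\alpha^3\beta)\to\infty$, and likewise $\alpha\beta^2\to\infty$. A limit of the normalized rows would then solve (5). So $\alpha\beta$ is bounded. The lower bounds on $\alpha^2\beta$ and $\alpha\beta^2$ now bound $\alpha$ and $\beta$ from below, and hence from above. The solution variety is bounded, so it is finite. ∎

## 5. Proof of Theorem 1

The matrices listed in the theorem clearly fit. It suffices to prove the converse at one generic parameter over $K$.

Choose algebraically independent real numbers $a_i\in(0,1)$, $w_{ni}>0$, and $N_{kj}>0$ for the edges $j\to k$. Let all other entries of $N$ be zero. Put
$$A=\operatorname{diag}(a)+\epsilon N .$$
Then $(A,w)$ is generic.

### Expansions

The series (2) converge uniformly for small complex $\epsilon$, so we may expand them term by term. In particular, $\bar P_{ni}=x_i^n/(1-a_i^n)$.

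Let $d(i,j)$ be the directed distance from $i$ to $j$. If it is finite, then $(A^m)_{ji}=\epsilon^{d(i,j)}(\gamma_m^{ij}+O(\epsilon))$, where
$$\gamma^{ij}_m=\sum_\Gamma N^\Gamma h_{m-d(i,j)}(a_l:l\in\Gamma)=\sum_\Gamma N^\Gamma\sum_{l\in\Gamma}\frac{a_l^m}{\prod_{l'\in\Gamma\setminus\{l\}}(a_l-a_{l'})}. \tag{6}$$
Here $\Gamma$ runs over the shortest paths from $i$ to $j$, and $N^\Gamma$ is the product of the entries of $N$ along $\Gamma$. The symbol $h_m$ denotes the complete homogeneous symmetric polynomial, which is zero for $m<0$. For $r,s\ge1$ it follows that
$$P_{r+s,i}(e_j^r,e_k^s)=\epsilon^{r\,d(i,j)+s\,d(i,k)}\Big(\sum_m(\gamma_m^{ij})^r(\gamma_m^{ik})^s+O(\epsilon)\Big). \tag{7}$$
The leading coefficient is positive. If either distance is infinite, the left side is zero.

Next consider row vectors
$$u_k=e_k+\epsilon\sum_{j\ne k}F_{kj}e_j,\qquad |F_{kj}|\le1. \tag{8}$$
For $j\ne k$ and $i\notin\{j,k\}$,
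$$P_{r+s,j}(u_j^r,u_k^s)=\epsilon^sQ^{jk}_{rs}(F_{kj})+O(\epsilon^{s+1}),\qquad P_{r+s,i}(u_j^r,u_k^s)=O(\epsilon^{r+s}), \tag{9}$$
where
$$Q^{jk}_{rs}(\phi)=\sum_{m\ge0}a_j^{rm}\big(\phi a_j^m+N_{kj}h_{m-1}(a_j,a_k)\big)^s .$$
In particular,
$$Q^{jk}_{r1}(\phi)=\frac1{1-a_j^{r+1}}\Big(\phi+\frac{N_{kj}}{a_j^{-r}-a_k}\Big). \tag{10}$$
For real $\phi$ we have $Q^{jk}_{r2}(\phi)\ge0$, with strict inequality if $j\to k$.

### Step 1. Separating the innovations

Let $B$ fit $f_2,f_3,f_4$. By Proposition 9, its entries are algebraic over $\mathbb Q(A,w_3,w_4)$. The $w_{2i}$ are algebraically independent over this field. Since $B$ fits $\sum_iw_{2i}P_{2i}$, it fits every $P_{2i}$.

Let $\Sigma$ be the set of all matrices over $K$ that fit $f_4$ and every $P_{2i}$. The next two steps concern an arbitrary element of $\Sigma$.

### Step 2. A normal form

*We show that the rows of any element of $\Sigma$ can be written as $b_{\sigma(k)}=\lambda_ku_k$, where $\sigma$ is a permutation, $\lambda_k\in K^\times$, and $u_k$ has the form (8).*

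Define
$$\Psi(u,u')=f_4(u,u,u',u')-\sum_iw_{4i}\frac{1-a_i^2}{1+a_i^2}P_{2i}(u,u')^2 .$$
The constants are chosen so that every coefficient of $\Psi$ is $O(\epsilon)$. We claim that
$$|\Psi(u,u')|=\max_i|P_{2i}(u,u')|^2 \tag{11}$$
holds for $(u,u')=(e_j,e_k)$ with $j\ne k$.

Fix $i$ with $d(i,j)$ and $d(i,k)$ finite. Put $z_m=\gamma_m^{ij}\gamma_m^{ik}$ and $z_{-1}=0$. By (6), the numbers $\zeta_m=z_m-a_i^2z_{m-1}$ are nonnegative. They are positive for large $m$, because at least one of $j,k$ differs from $i$. The sequence $z$ is the convolution of $\zeta$ with $(a_i^{2m})_{m\geq0}$. Distinct shifts of this geometric sequence are not proportional, so the strict triangle inequality in $\ell^2$ gives
$$\sum_mz_m^2<\frac{(\sum_m\zeta_m)^2}{1-a_i^4}=\frac{1-a_i^2}{1+a_i^2}\Big(\sum_mz_m\Big)^2 .$$
By (7), the contribution of $i$ to $\Psi(e_j,e_k)$ therefore has absolute value $|P_{2i}(e_j,e_k)|^2$ and a negative leading coefficient. These contributions cannot cancel, which proves the claim.

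For an element of $\Sigma$, both sides of (11) take the same values at $(b_j,b_k)$ as at $(e_j,e_k)$. By homogeneity, (11) holds for any multiples of two distinct rows. No row is zero, since every vertex has a neighbor and (7) applies.

Normalize the rows to have norm one. The left side of (11) is then less than one. Since $\bar P_{2i}=x_i^2/(1-a_i^2)$, the reductions of the rows have pairwise disjoint supports. These $p$ supports are nonempty, so each is a singleton. Thus $b_{\sigma(k)}=\lambda_ku_k$, where $(u_k)_k=1$ and
$$\eta=\max_k\|u_k-e_k\|<1 .$$

Suppose $\eta>|\epsilon|$, and choose $j\neq k$ with $|(u_k)_j|=\eta$. Then $|P_{2j}(u_j,u_k)|=\eta$. On the other hand, $\Psi(e_j,e_k)=O(\epsilon^2)$ and the coefficients of $\Psi$ are $O(\epsilon)$. Hence $|\Psi(u_j,u_k)|\le|\epsilon|\eta<\eta^2$, contradicting (11). So $\eta\le|\epsilon|$, as required.

### Step 3. The set $\Sigma$ is finite

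Let $j\to k$. By (9), $\max_i|P_{2i}(u_j,u_k)|\le|\epsilon|$. If this inequality were strict, (10) would force $\bar F_{kj}$ and $\bar F_{jk}$ to be real. Then $\epsilon^{-2}\Psi(u_j,u_k)$ would reduce to
$$w_{4j}Q^{jk}_{22}(\bar F_{kj})+w_{4k}Q^{kj}_{22}(\bar F_{jk})>0,$$
contradicting (11). So equality holds, and
$$|\epsilon\lambda_j\lambda_k|=\max_i|P_{2i}(e_{\sigma(j)},e_{\sigma(k)})| .$$
In particular, $\sigma(j)$ and $\sigma(k)$ are reachable from a common vertex. By (7),
$$|\lambda_j\lambda_k^3|\ge|f_4(e_{\sigma(j)},e_{\sigma(k)}^3)|>0 .$$
There are only finitely many $\sigma$, so $|\lambda_j|^2=|\lambda_j\lambda_k|^3/|\lambda_j\lambda_k^3|$ is bounded on $\Sigma$. The same argument bounds $\lambda_k$. Every vertex lies on an edge, so $\Sigma$ is bounded and hence finite.

The variety $\Sigma$ is defined over $\mathbb Q(A,w_4)$. Repeating Step 1 with $w_3$, we conclude that a matrix $B$ fitting $f_2,f_3,f_4$ also fits every $P_{3i}$. Fix such a $B$, written in the normal form of Step 2.

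### Step 4. Leading equations along an edge

Fix an edge $j\to k$. Write $j'=\sigma(j)$, $k'=\sigma(k)$, $\phi=\bar F_{kj}$ and $Q_{rs}=Q_{rs}^{jk}$. By (9),
$$\lambda_j^r(\epsilon\lambda_k)^s\big(Q_{rs}(\phi)+o(1)\big)=P_{r+s,j}(e_{j'}^r,e_{k'}^s),\qquad (r,s)=(1,1),(2,1),(1,2).$$
The linear polynomials $Q_{11},Q_{21}$ have distinct real roots, and $Q_{12}$ has no real root. So at least two of the three values $Q_{rs}(\phi)$ are nonzero. Any two of the three exponent pairs are linearly independent.

Comparing orders in $\epsilon$ with (7), we find that $d(j,j')$ and $d(j,k')$ are finite, and that
$$\lambda_j=\epsilon^{d(j,j')}(\lambda+o(1)),\qquad \epsilon\lambda_k=\epsilon^{d(j,k')}(\mu+o(1))$$
for some $\lambda,\mu\in\mathbb C^\times$. For all three pairs $(r,s)$ we then have
$$\lambda^r\mu^sQ_{rs}(\phi)=\pi_{rs},\qquad \pi_{rs}:=\sum_m(\gamma_m^{jj'})^r(\gamma_m^{jk'})^s>0. \tag{12}$$

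Let $\Bbbk=\mathbb Q(a,N)$. The number $\phi$ is a root of $\pi_{11}^3Q_{21}Q_{12}-\pi_{21}\pi_{12}Q_{11}^3$. This polynomial over $\Bbbk$ is nonzero, as one sees at the root of $Q_{11}$. So $\phi$, and hence $\lambda$ and $\mu$, are algebraic over $\Bbbk$.

Since $B$ fits $f_4$, (9) also gives
$$f_4(e_{j'}^3,e_{k'})=\lambda_j^3\,\epsilon\lambda_k\big(w_{4j}Q_{31}(\phi)+o(1)\big).$$
Take the coefficient of $\epsilon^{3d(j,j')+d(j,k')}$. The $w_{4i}$ are algebraically independent over $\Bbbk(\phi,\lambda,\mu)$, so we may compare coefficients of $w_{4j}$. This shows that **(12) also holds for $(r,s)=(3,1)$**.

### Step 5. The permutation is the identity

Suppose $(j',k')\ne(j,k)$. Regard $\Bbbk$ as a rational function field, and let $H$ be the irreducible hypersurface $a_{j'}^3a_{k'}=1$. We show that $\pi_{31}$ has a pole along $H$, while the left side of its equation in (12) has none.

By (6), we can write $\gamma_m^{jj'}=\sum_lc_la_l^m$ and $\gamma_m^{jk'}=\sum_lc'_la_l^m$. The coefficients have poles only where two of the $a_l$ coincide. Whenever the $a_l$ are distinct, $c_{j'}$ and $c'_{k'}$ are nonzero polynomials in $N$. Also $c_{k'}c'_{j'}=0$, because the distinct vertices $j',k'$ cannot each lie on a shortest path from $j$ to the other.

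Summing geometric series gives
$$\pi_{rs}=\sum_{|\nu|=r+s}\frac{C_\nu}{1-a^\nu},$$
where each $C_\nu$ is a polynomial in the $c_l$ and $c_l'$. The numerator over $1-a_{j'}^ra_{k'}^s$ is $c_{j'}^r(c'_{k'})^s$. Hence $\pi_{31}$ has a pole along $H$, while $\pi_{11},\pi_{21},\pi_{12}$ do not.

Moreover, $\pi_{12}$ does not vanish identically on $H$. To see this, put $a_{j'}=t$ and $a_{k'}=t^{-3}$, keeping all other variables generic. At a primitive fifth root of unity $t$, exactly one term of $\pi_{12}$ has a pole.

Let $|\cdot|_H$ be the absolute value given by order of vanishing along $H$, extended to the algebraic closure of $\Bbbk$. We have shown that
$$|\pi_{11}|_H\le1,\qquad|\pi_{21}|_H\le1,\qquad|\pi_{12}|_H=1,\qquad|\pi_{31}|_H>1 .$$
Put $\Lambda=|\lambda|_H$ and $R=\max(|\mu|_H,|\mu\phi|_H)$.

The coefficients of $Q_{rs}$ can have poles only at $a_j=a_k$ and at $a_j^{r+s-b}a_k^b=1$ for $0\le b\le s$. Since $(j',k')\ne(j,k)$, none of our four polynomials has a pole along $H$. Therefore $|\mu^sQ_{rs}(\phi)|_H\le R^s$.

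By (10), the roots of $Q_{11}$ and $Q_{21}$ differ by
$$\frac{N_{kj}a_j(1-a_j)}{(1-a_ja_k)(1-a_j^2a_k)},$$
which is a unit along $H$. Hence $|\mu Q_{r1}(\phi)|_H=R$ for some $r\in\{1,2\}$. For this $r$, (12) gives
$$\Lambda^rR\le1\le\Lambda R^2 .$$
It follows that $\Lambda^{2r-1}\le1$, so $\Lambda\le1$. But then $|\pi_{31}|_H\le\Lambda^3R\le\Lambda^rR\le1$, a contradiction.

Thus $\sigma$ fixes both ends of every edge, and so $\sigma$ is the identity. By Step 4, $|\lambda_j|=1$ for every $j$.

### Step 6. Solving the remaining equations

For every ordered pair $j\ne k$, consider the three fitting equations
$$\lambda_j^r\lambda_k\,T_r(u_j^r,u_k)=T_r(e_j^r,e_k),\qquad (T_1,T_2,T_3)=(P_{2j},P_{3j},f_4).$$
After division by $\epsilon$, they are polynomial equations in $(\lambda,F)$ whose coefficients have absolute value at most one. By (9) and (10), their reductions are, up to nonzero constants,
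$$\bar\lambda_j^r\bar\lambda_k\Big(\bar F_{kj}+\frac{N_{kj}}{a_j^{-r}-a_k}\Big)=\frac{N_{kj}}{a_j^{-r}-a_k},\qquad r=1,2,3. \tag{13}$$
If $j\not\to k$, these give $\bar F_{kj}=0$. If $j\to k$, put $\psi=\bar F_{kj}/N_{kj}$ and rewrite them as
$$\bar\lambda_k^{-1}\bar\lambda_j^{-r}=\psi a_j^{-r}+(1-a_k\psi),\qquad r=1,2,3 .$$
The Vandermonde determinant forces $\bar\lambda_j\in\{1,a_j\}$. Comparing coefficients then gives
$$(\bar\lambda_j,\bar\lambda_k,\bar F_{kj})=(1,1,0)\quad\text{or}\quad(a_j,\,a_k,\,N_{kj}/a_k).$$
Since no $a_j$ equals one, the same alternative holds throughout each component. So $(\lambda,F)$ has the same reduction as the coordinates of one of the matrices $B_0$ listed in Theorem 1.

It remains to show that $B=B_0$. Both solve the unreduced equations. If they differed, the normalized difference of their coordinates would reduce to a nonzero vector $(\dot\lambda,\dot F)$ in the kernel of the Jacobian of (13).

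For a non-edge, the linearized equations give $\dot F_{kj}=0$. For an edge, they read
$$\frac{\bar\lambda_k}{N_{kj}}\,\bar\lambda_j^r(a_j^{-r}-a_k)\,\dot F_{kj}+r\,\frac{\dot\lambda_j}{\bar\lambda_j}+\frac{\dot\lambda_k}{\bar\lambda_k}=0,\qquad r=1,2,3 .$$
For either value of $\bar\lambda_j$, the sequence $\bar\lambda_j^r(a_j^{-r}-a_k)$ has nonzero second difference in $r$. So $\dot F_{kj}=0$, and then $\dot\lambda_j=\dot\lambda_k=0$. The kernel is therefore zero, and $B=B_0$. ∎

## 6. Proof of Corollary 2

(a) Every matrix in Theorem 1 other than $A$ has eigenvalue one. Hence $A$ is the only stable fitting matrix, and (1) then determines $w$.

At a generic parameter, $A$ is the unique fitting matrix with $\det(I-A)\neq0$. These conditions are defined over the field generated by the coefficients of $f_2,f_3,f_4$. So the entries of $A$ are algebraic over that field and are fixed by its absolute Galois group. They therefore lie in that field, and by (1) so do the $w_{ni}$.

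(b) Let $B$ be a real fitting matrix with nonzero diagonal entries, and suppose $uB=0$ for a real vector $u$. Then $\partial_uf_4$ is diagonal, so by Lemma 5(a), $u$ is supported on isolated vertices. The corresponding rows of $B$ are nonzero and pairwise orthogonal for the positive definite form $f_2$. Hence $u=0$, and $B$ is invertible.

Apply Lemma 8. Since the diagonal entries of $B$ are nonzero, $C^*=C$ for every component, so $B$ is block diagonal. By Theorem 1, its block on each component with at least two vertices is $A_{CC}$ or the identity. The competing matrices in (b) are transition matrices of stationary models, and so are stable, which excludes the identity. Thus $B$ agrees with $A$ except possibly in the loop weights of isolated vertices. ∎

Stability of the competitor is a necessary part of the hypothesis of Corollary 2(b), as it is in (a), since the identity matrix fits every form.

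## References

[1] C. O. Recke, S. Lumpp, N. Kushnerchuk, J. Oldekop, J. Li, J. I. Coons and E. Robeva, *Identifiability in graphical discrete Lyapunov models*, arXiv:2601.21818 (2026).

[2] Q. Luo and E. Robeva, *Structural identifiability in non-Gaussian graphical discrete Lyapunov models*, arXiv:2610.25935 (2026).

[3] C. O. Recke and N. R. Hansen, *Identifiability and estimation in continuous Lyapunov models*, arXiv:2603.17142 (2026).

[4] A. Casarotti and M. Mella, *From non-defectivity to identifiability*, J. Eur. Math. Soc. 25 (2023).

[5] D. K. Harrison, *A Grothendieck ring of higher degree forms*, J. Algebra 35 (1975).
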